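# A short existence proof for the forward–backward system of Kyle's model with risk averse market makers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Çetin and Danilova reduced the search for a Markovian equilibrium with risk averse market makers to a heat equation and a stochastic differential equation, coupled through a terminal distribution. We give a short proof of their main theorem, which states that this system has a solution whose forward component has a positive and smooth transition density. We take the fixed point among bounded monotone functions in a Gaussian $L^2$ space, where compactness is Helly's theorem and continuity follows from Itô's isometry. Positivity and smoothness of the density, up to and including maturity, come from a single rescaling of a Brownian bridge. No theory of parabolic equations beyond the Gaussian kernel is used.

## 1. Introduction

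This paper concerns the system

$$H_t+\tfrac12\sigma^2H_{yy}=0,\tag{1.1}$$

$$dY_t=\sigma\,d\beta_t-\frac{\sigma^2\rho}{2N}\,Y_tH_y(t,Y_t)\,dt,\qquad Y_0=0,\tag{1.2}$$

$$H(1,Y_1)\overset{d}{=}V,\tag{1.3}$$

on the time interval $[0,1]$. Here $\beta$ is a Brownian motion, $V$ is a given bounded random variable, and the unknowns are the function $H$ and the process $Y$. Equation (1.1) needs the terminal value $H(1,\cdot)$, which (1.3) ties to the law of $Y_1$, and this law depends on $H$ through (1.2).

The system comes from the model of informed trading of Kyle [10] and Back [1]. Subrahmanyam [12] introduced risk averse market makers into its one-period version. Çetin and Danilova [5] treated continuous time, and their main result, Theorem 4.1 of [5], solves (1.1)–(1.3). Related fixed-point problems arise when the insider is risk averse (Shi [13], Bose and Ekren [4]). Back, Cocquemas, Ekren and Lioui [2] study risk averse dealers under a different notion of competition, which leads to different equations. We know of no proof of Theorem 4.1 of [5] other than the original one.

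That proof has two long parts. The first applies Schauder's theorem in the uniform norm to a set of distribution functions, defined by a Gaussian bound on the density and two families of lower bounds on the tails. It needs a time-change comparison with Brownian motion, separate proofs of closedness and precompactness, and a series of estimates for continuity. The second part identifies the transition density with a fundamental solution supplied by Besala's theorem [3]. Further arguments are then needed to reach $t=1$ and to prove positivity.

Two observations remove most of this work.

The first is that no a priori tail estimates are needed if the unknown is $h=H(1,\cdot)$, regarded as an element of $L^2(\gamma)$ with $\gamma$ the standard Gaussian measure. All nondecreasing functions bounded by a given constant already form a compact convex set there. Moreover, by Itô's isometry, this norm controls $H_y$ along Brownian paths on the whole of $[0,1]$. Continuity of the fixed-point map follows at once, in spite of the possible singularity of $H_y$ at maturity.

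The second is that the Brownian bridge formula for the density can be differentiated directly. A bridge approaches its endpoint on the same parabolic scale on which the derivatives of $H$ may blow up. After rescaling, all derivatives are bounded by polynomials in Gaussian variables. This gives positivity and infinite differentiability together, by the same argument for $t<1$ and $t=1$.

Several ingredients are borrowed. From [5] we keep the use of Schauder's theorem with a quantile transform, the Itô identity that bounds the Girsanov density, and the bridge formula. All are derived below, and no result of [5] is assumed. Bose and Ekren [4] also iterate on the terminal pricing rule. Schauder's theorem in $L^2(\gamma)$ was used for static limit order markets by Çetin and Waelbroeck [7] and Çetin and Lin [6], on sets of uniformly Lipschitz functions. Deducing regularity of a transition density from a bridge formula is a classical idea; see Rogers [11] and Dacunha-Castelle and Florens-Zmirou [8].

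Section 2 fixes the assumptions and conventions. Section 3 states and proves the theorem, and Section 4 contains some closing remarks.

## 2. Market structure and conventions

In the market of [5], an asset with value $V$ is traded by an insider, by liquidity traders whose demand has volatility $\sigma>0$, and by $N$ competing market makers with absolute risk aversion $\rho>0$. The total demand is $Y$ and the price is $H(t,Y_t)$. Equations (1.1) and (1.3) come from the insider's problem, while (1.2) makes the market makers' utilities martingales. The proof does not use this interpretation.

As in [5], we assume that $V=f(\eta)$, where $\eta$ is standard normal and $f$ is bounded, strictly increasing and continuously differentiable. We write $m=\|f\|_\infty$. The standard normal distribution function is denoted by $\Phi$, and $q(\tau,x)=(2\pi\tau)^{-1/2}e^{-x^2/2\tau}$.

A *regular transition density* of $Y$ is a Borel function $p(s,y;t,z)\ge0$, defined for $0\le s<t\le1$, such that $p(s,y;t,\cdot)$ is a density of the transition probability from $(s,y)$ to time $t$, and

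$$p(s,y;t,z)=\int_{\mathbb R}p(s,y;r,x)\,p(r,x;t,z)\,dx\qquad\text{for all } s<r<t \text{ and all } y,z.\tag{2.1}$$

It suffices to treat $\sigma=1$. Indeed, put $c=\sigma\rho/(2N)$ and suppose that $(H,Y)$ solves

$$H_t+\tfrac12H_{yy}=0,\qquad dY_t=d\beta_t-cY_tH_y(t,Y_t)\,dt,\qquad H(1,Y_1)\overset d=V,\tag{2.2}$$

with $Y_0=0$ and transition density $p$. Then $H(t,y/\sigma)$ and $\sigma Y$ solve (1.1)–(1.3), with transition density $\sigma^{-1}p(s,y/\sigma;t,z/\sigma)$.

Besides Itô calculus, Girsanov's theorem and basic properties of Brownian bridges, we use three textbook results.

- *Helly's theorem.* A uniformly bounded sequence of nondecreasing functions on $\mathbb R$ has a pointwise convergent subsequence.
- *Schauder's theorem.* A continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point.
- *The Yamada–Watanabe theorem.* Weak existence and pathwise uniqueness for an SDE imply strong existence and uniqueness in law ([9], Proposition 5.3.20 and Corollary 5.3.23).

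## 3. The main result and its proof

The following is Theorem 4.1 of [5], with $C^\infty$ in place of $C^{1,2}$. Derivatives at time $0$ are one-sided.

**Theorem 3.1.** *The system (1.1)–(1.3) has a solution $(H,Y)$ with $H\in C([0,1]\times\mathbb R)\cap C^\infty([0,1)\times\mathbb R)$ and*

$$0<H_y(t,y)\le\frac{m}{\sigma\sqrt{1-t}},\qquad (t,y)\in[0,1)\times\mathbb R.$$

*The process $Y$ is the unique strong solution of (1.2) on $[0,1]$, and it has a regular transition density $p$. For each $(t,z)\in(0,1]\times\mathbb R$, the function $(s,y)\mapsto p(s,y;t,z)$ is strictly positive and $C^\infty$ on $[0,t)\times\mathbb R$.*

From now on we work with (2.2). Our candidates for the terminal value of $H$ form the set

$$\mathcal K=\{h:\mathbb R\to[-m,m]\ :\ h\text{ is nondecreasing}\}.$$

For $h\in\mathcal K$, put $H(1,\cdot)=h$ and $H(t,y)=\int h(x)q(1-t,y-x)\,dx$ for $t<1$. Then $H$ is smooth and solves the heat equation on $[0,1)\times\mathbb R$. It is continuous on $[0,1]\times\mathbb R$ if $h$ is continuous. The formula

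$$H_y(t,y)=\int_0^\infty\{h(y+x)-h(y-x)\}\,\frac{x}{1-t}\,q(1-t,x)\,dx$$

shows that

$$0\le H_y(t,y)\le\frac m{\sqrt{1-t}},\tag{3.1}$$

and that $H_y>0$ unless $h$ is constant.

Let $W$ be the coordinate process, which under $\mathbb Q_{s,y}$ is a Brownian motion started from $y$ at time $s$. We denote the corresponding expectation by $\mathbb E_{s,y}$. For $r<1$, the martingale $H(r,W_r)=\mathbb E_{s,y}[h(W_1)\mid\mathcal F_r]$ has differential $H_y(r,W_r)\,dW_r$. Itô's isometry therefore gives

$$\mathbb E_{s,y}\int_s^1H_y^2(r,W_r)\,dr\le\mathbb E_{s,y}\,h^2(W_1).\tag{3.2}$$

This holds for every bounded Borel $h$, monotone or not. Since $W$ has bounded paths, it follows that

$$M_{s,t}:=\exp\Big(-c\int_s^tW_rH_y(r,W_r)\,dW_r-\frac{c^2}2\int_s^tW_r^2H_y^2(r,W_r)\,dr\Big)\tag{3.3}$$

is a strictly positive continuous local martingale on the closed interval $[s,1]$.

The first lemma shows that $M$ is bounded and describes the law of $Y$. To state it, define, for a continuous path $w$,

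$$U(t,y)=\int_0^y\{H(t,y)-H(t,x)\}\,dx+\frac12\int_0^tH_y(r,0)\,dr,$$

$$A_{s,t}(w)=\int_s^t\Big\{cH_y(r,w_r)-\frac{c^2}2w_r^2H_y^2(r,w_r)\Big\}\,dr.$$

By (3.1), we have $U\ge0$ and $-\infty\le A_{s,t}\le2cm$. Also $U(0,0)=0$.

**Lemma 3.1.** *Let $h\in\mathcal K$ and $(s,y)\in[0,1)\times\mathbb R$. For $s\le t<1$, and also for $t=1$ if $h$ is continuous,*

$$M_{s,t}=\exp\{cU(s,y)-cU(t,W_t)+A_{s,t}(W)\},\qquad\mathbb Q_{s,y}\text{-a.s.}\tag{3.4}$$

*For every $h\in\mathcal K$, the process $(M_{s,t})_{t\in[s,1]}$ is a martingale bounded by $e^{cU(s,y)+2cm}$. The SDE in (2.2) with $Y_s=y$ has a unique strong solution on $[s,1]$, whose law is $M_{s,1}\,d\mathbb Q_{s,y}$.*

*Proof.* For $t<1$ we have $U_y=yH_y$ and, by the heat equation, $U_t=\frac12(H_y-yH_{yy})$. Hence $U_t+\frac12U_{yy}=H_y$, and Itô's formula gives

$$\int_s^tW_rH_y(r,W_r)\,dW_r=U(t,W_t)-U(s,y)-\int_s^tH_y(r,W_r)\,dr.$$

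This is (3.4) for $t<1$. If $h$ is continuous, then $U$ is continuous on $[0,1]\times\mathbb R$, and we may let $t\uparrow1$.

For any $h\in\mathcal K$, (3.4) gives the stated bound for $t<1$. It extends to $t=1$ by continuity of $M$, so $M$ is a true martingale. By Girsanov's theorem, $W$ is a weak solution of the SDE on $[s,1]$ under $M_{s,1}\,d\mathbb Q_{s,y}$. The drift is smooth on $[0,1)\times\mathbb R$, so pathwise uniqueness holds on $[s,1)$, and hence on $[s,1]$ by continuity of paths. The Yamada–Watanabe theorem completes the proof. $\square$

Since $M_{0,t}=M_{0,s}M_{s,t}$, the Markov property of $W$ shows that $Y$ is a Markov process with transition operators

$$\varphi\mapsto\mathbb E_{s,y}[M_{s,t}\,\varphi(W_t)].\tag{3.5}$$

The second lemma provides their densities.

**Lemma 3.2.** *If $h\in\mathcal K$ is locally Lipschitz, then $Y$ has a regular transition density $p$. For each $(t,z)\in(0,1]\times\mathbb R$, the function $p(\cdot,\cdot\,;t,z)$ is strictly positive and $C^\infty$ on $[0,t)\times\mathbb R$.*

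*Proof.* Let $b$ be a standard Brownian bridge on $[0,1]$ and write $\tau=t-s$. Then

$$X_{t-\tau\theta}=z+\theta(y-z)+\sqrt\tau\,b_\theta,\qquad\theta\in[0,1],\tag{3.6}$$

defines a Brownian bridge $X$ from $(s,y)$ to $(t,z)$. Set

$$p(s,y;t,z)=q(t-s,z-y)\,e^{cU(s,y)-cU(t,z)}\,\mathbb E\big[e^{A_{s,t}(X)}\big].\tag{3.7}$$

This function is Borel by Fubini's theorem. Inserting (3.4) in (3.5) and conditioning on $W_t$ shows that it is a transition density of $Y$.

For $s<r<t$, the variable $X_r$ has density $q(r-s,x-y)\,q(t-r,z-x)/q(t-s,z-y)$. Given $X_r=x$, the two pieces of $X$ are independent Brownian bridges. Since $A_{s,t}=A_{s,r}+A_{r,t}$ and the factors involving $U(r,x)$ cancel, (2.1) holds for all $y$ and $z$.

Now fix $(t,z)$. The first two factors in (3.7) are positive and smooth in $(s,y)$, so only the expectation remains to be studied. There is a constant $L$ such that

$$|H(t,z+v)-H(t,z)|\le L|v|\qquad\text{for all }v\in\mathbb R.$$

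For $t<1$ this follows from (3.1). For $t=1$ it holds because $h$ is bounded and locally Lipschitz. Thus the rescaled functions

$$k_\theta(v)=\frac{H(t,z+\sqrt\theta\,v)-H(t,z)}{\sqrt\theta},\qquad\theta\in(0,1],$$

all satisfy $|k_\theta(v)|\le L|v|$. For $\tau\in(0,t]$, the semigroup property and Brownian scaling give

$$H(t-\tau\theta,\,z+\sqrt\theta\,x)=H(t,z)+\sqrt\theta\int_{\mathbb R}k_\theta(v)\,q(\tau,x-v)\,dv.$$

Differentiating in $x$, we obtain

$$G_\theta(\tau,x):=H_y(t-\tau\theta,\,z+\sqrt\theta\,x)=\int_{\mathbb R}k_\theta(v)\,q_x(\tau,x-v)\,dv.\tag{3.8}$$

Any further derivative in $(\tau,x)$ falls on the Gaussian kernel. Consequently, $G_\theta$ and each of its partial derivatives are bounded by $C(1+|x|)$, *uniformly in $\theta\in(0,1]$* and locally uniformly in $\tau\in(0,t]$.

Put $\xi_\theta=b_\theta/\sqrt\theta$, a centred normal variable with variance $1-\theta\le1$, and put $x_\theta=\sqrt\theta\,(y-z)+\sqrt\tau\,\xi_\theta$. Then (3.6) reads $X_{t-\tau\theta}=z+\sqrt\theta\,x_\theta$, so

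$$A:=A_{s,t}(X)=\tau\int_0^1\Big\{cG_\theta(\tau,x_\theta)-\frac{c^2}2\big(z+\sqrt\theta\,x_\theta\big)^2G_\theta^2(\tau,x_\theta)\Big\}\,d\theta.\tag{3.9}$$

Let $(\tau,y)$ range over a compact subset of $(0,t]\times\mathbb R$. By the chain rule, the integrand in (3.9) and its $(\tau,y)$-derivatives up to any fixed order $j\ge1$ are bounded by $C(1+|\xi_\theta|)^n$. Here $C$ and $n$ are deterministic and do not depend on $\theta$. By Jensen's inequality, the random variable

$$R_n=\int_0^1(1+|\xi_\theta|)^n\,d\theta$$

has finite moments of all orders. Hence, almost surely, $A$ is finite and smooth in $(\tau,y)$, and its derivatives up to order $j$ are bounded on the compact set by a constant times $R_n$.

Finiteness of $A$ gives $\mathbb E\,e^A>0$. Since $e^A\le e^{2cm}$, the derivatives of $e^A$ up to order $j$ are bounded by a constant times the integrable variable $R_n^j$. We may therefore differentiate under the expectation any number of times, and $\mathbb E\,e^A$ is $C^\infty$ in $(\tau,y)$. $\square$

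It remains to choose $h$ so that the terminal constraint holds.

*Proof of Theorem 3.1.* We regard $\mathcal K$ as a subset of $L^2(\gamma)$. This is legitimate because changing $h$ on a null set affects neither $H$ on $[0,1)\times\mathbb R$ nor $M$. We write $M^h$ for $M_{0,1}$ and work under $\mathbb Q_{0,0}$. By (3.3) and Lemma 3.1,

$$0<M^h\le e^{2cm}\qquad\text{a.s., for every }h\in\mathcal K.\tag{3.10}$$

*Step 1: $\mathcal K$ is compact and convex.* Convexity is clear. Compactness follows from Helly's theorem and bounded convergence.

*Step 2: The map $T$.* By Lemma 3.1, the distribution function of $Y_1$ is

$$F_h(y)=\mathbb E_{0,0}\big[M^h\,\mathbf 1_{\{W_1\le y\}}\big].$$

By (3.10), $F_h$ is Lipschitz and strictly increasing, so it takes values in $(0,1)$. The function $g=f\circ\Phi^{-1}$ is strictly increasing, bounded by $m$ and $C^1$ on $(0,1)$. Hence

$$Th:=g\circ F_h$$

is a strictly increasing, locally Lipschitz element of $\mathcal K$.

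*Step 3: Continuity of $T$.* Let $h_n\to h$ in $\mathcal K$, and let $H^n$ correspond to $h_n$. Applying (3.2) to $h_n-h$ gives

$$\mathbb E_{0,0}\int_0^1(H^n_y-H_y)^2(r,W_r)\,dr\le\|h_n-h\|_{L^2(\gamma)}^2\longrightarrow0.$$

As $\sup_{r\le1}|W_r|<\infty$ a.s., it follows that

$$\int_0^1W_r^2\,(H^n_y-H_y)^2(r,W_r)\,dr\longrightarrow0\qquad\text{in probability}.$$

Both integrals in (3.3) therefore converge in probability: the stochastic one by [9], Proposition 3.2.26, and the other by the triangle inequality in $L^2[0,1]$. Thus $M^{h_n}\to M^h$ in probability, and (3.10) gives $F_{h_n}\to F_h$ pointwise. Since $g$ is bounded and continuous on $(0,1)$, we get $Th_n\to Th$ pointwise and in $L^2(\gamma)$.

*Step 4: The fixed point solves the system.* Schauder's theorem provides $h\in\mathcal K$ with $h=Th$ almost everywhere. Replacing $h$ by $Th$, we may assume that $h=g\circ F_h$ everywhere. In particular, $h$ is strictly increasing and locally Lipschitz.

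The associated $H$ is continuous on $[0,1]\times\mathbb R$, solves the heat equation, and satisfies (3.1) with $H_y>0$. Lemma 3.1 gives the unique strong solution $Y$, and Lemma 3.2 gives its transition density. Finally, $F_h$ is continuous, so $F_h(Y_1)$ is uniform on $(0,1)$, and

$$H(1,Y_1)=f\big(\Phi^{-1}(F_h(Y_1))\big)\overset d=f(\eta)=V.$$

Thus $(H,Y)$ solves (2.2), and the scaling of Section 2 yields the theorem for general $\sigma$. $\square$

## 4. Conclusion and further remarks

We have proved the main theorem of [5] under its original assumptions. The proof uses no comparison estimates for the tails of $Y_1$ and no existence theory for fundamental solutions. We have not revisited the construction of the insider's strategy in Section 5 of [5], and we make no claim about uniqueness of the fixed point.

The differentiability of $f$ served only to make the fixed point locally Lipschitz. Existence does not require it. Let $V$ be any bounded nonconstant random variable, put $m=\|V\|_\infty$, and take $g$ to be the quantile function of $V$. Then $T$ still maps $\mathcal K$ into itself. Since $g$ has at most countably many discontinuities and $F_h$ is injective, Step 3 gives $Th_n\to Th$ outside a countable set, which suffices.

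The resulting fixed point satisfies $h(Y_1)\overset d=V$, so it is not constant. Hence (1.1)–(1.3) has a solution for every such $V$, discrete ones included, with the same bounds on $H_y$ and with $Y$ the unique strong solution. In this generality $H$ attains its terminal value continuously at the continuity points of $h$, and we do not assert the conclusions of Lemma 3.2.
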